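\documentclass{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\design}[2]{\par\medskip\noindent
  \fbox{\parbox{0.95\columnwidth}{{\bf Design #1.} #2}}\par}

\title{A Short Proof for Graph-Constrained\\ Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In graph-constrained group testing, up to $d$ vertices or edges of
  an $n$-vertex graph are defective, and every pool must be traced out
  by a walk. Cheraghchi, Karbasi, Mohajer and Saligrama proved that
  four designs based on random walks yield disjunct matrices on nearly
  regular graphs of large enough degree. For walks of fixed length
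  they need $O(d^2T^2\log(n/d))$ tests to find the defective vertices,
  where $T$ is the mixing time.

  A short proof of their theorem is given here, for all four designs
  and with noise. It rests on one count: the expected number of visits
  to a target, minus the expected number of pairs of visits that
  spoil the test. The same count removes the mixing time from the
  number of tests, so that $O(d^2\log(n/d))$ walks suffice in the
  vertex case, and it lowers the required degree by a factor of $T$.
  For edge testing with walks of fixed length, the factor $\log(n/d)$
  printed in the original theorem has to be read as $\log(|E|/d)$. The
  two have the same order unless $d=n^{1-o(1)}$, and an example shows
  that the correction is needed.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{his} paper gives a new proof of the main theorem of
Cheraghchi, Karbasi, Mohajer and Saligrama~\cite{CKMS} on group testing
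with random walks. In non-adaptive group testing one fixes a list of
pools, each a subset of $n$ items, and learns which pools contain a
defective item. If at most $d$ items are defective and any pool is
allowed, then $O(d^2\log(n/d))$ random pools identify them~\cite{DH}.
In network tomography, however, the items are routers or links, and a
pool is the route of a probe packet. Only walks in the network can then
be tested.

The proposal of~\cite{CKMS} is to use independent random walks, stopped
either after a fixed time or at a sink. By a union bound, the analysis
comes down to a question about a single walk: how likely is it to meet
a given item $x$ and to miss $d$ other given items?

The answer in~\cite{CKMS} is obtained by conditioning on a visit to $x$
at a given time. The conditioned walk is cut into four parts, which are
controlled using time reversal and the near independence of distant
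positions. The conditioning is then undone with the help of bounds on
early and on repeated visits. Six preliminary propositions go into this
argument, which is written out for vertices only.

We never condition on a future visit. Suppose that, from every starting
point, the walk makes at most $p$ visits in expectation to any one item.
By the Markov property, it makes at most $2p^2$ pairs of visits in
expectation to any two items. If it also makes about $p$ visits to $x$,
then it meets $x$ and misses the other $d$ items with probability
$\Omega(p)-O(dp^2)$. This is $\Omega(1/d)$ once the length of the walk
makes $p$ a small multiple of $1/d$. The resulting lemma treats
vertices and edges together. Designs with a fixed length use it once,
and designs with a sink use it twice.

\smallskip
\noindent\textbf{\emph{Earlier work and borrowed ideas:}}
The designs, the single-step estimates of Proposition~\ref{prop:step},
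and the use of the classical union bound come from~\cite{CKMS}. So do
the ideas of splitting a walk to the sink into two legs, and of
reaching an edge through one of its ends. What we replace is the
technical core of that paper.

The closest argument to ours is due to Xu, Mallada and
Tang~\cite{XMT}, in work on compressive sensing. They use the Markov
property to show that a walk which has met a small set of edges is
unlikely to meet it again, and our bound~\eqref{eq:p} is of the same
kind. They estimate the chance of a first visit by sampling the walk
every $T$ steps, which loses a factor of $T$, and they quote the bound
for a prescribed edge from~\cite{CKMS}. Subtracting pairs from a first
moment is Bonferroni's classical device, used in a similar way by
Valiant and Vazirani~\cite{VV} to isolate an element of a set. Our
bound on pairs of visits is the standard computation behind Kac's
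moment formula~\cite{FP}.

Other constructions are known for edges. Harvey et al.~\cite{HPWYC} use
disjoint spanning trees. Spang and Wootters~\cite{SW} use large
components of random subgraphs, and achieve $O(d^2\log(|E|/d))$ tests
under an edge expansion hypothesis. Neither argument applies to the
random walk designs, for which we know of no proof other than that
of~\cite{CKMS}; see also the survey~\cite[Section~5.8]{AJS}.

Section~\ref{sec:notation} fixes the notation.
Section~\ref{sec:results} describes the designs, states the theorem,
and derives the parameters of~\cite{CKMS} from it. The proof is in
Section~\ref{sec:proof}. The appendix checks the single-step estimates
and gives the example concerning $\log(|E|/d)$, on which the proof does
not depend.

\section{Definitions and Notation}\label{sec:notation}

Throughout, $G=(V,E)$ is a simple, connected, non-bipartite graph with
$n$ vertices. A random walk $(v_0,v_1,\ldots)$ on $G$ moves at each
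step to a uniformly chosen neighbor. Its stationary distribution is
$\mu(v)=\deg(v)/(2|E|)$.

\begin{defn}
  A boolean matrix is \emph{$(d,e)$-disjunct} if, for each column $x$
  and each set $A$ of at most $d$ other columns, more than $e$ rows
  have a $1$ at $x$ and zeros throughout $A$. For $e=0$ we say
  \emph{$d$-disjunct}.
\end{defn}

When the rows of such a matrix are used as pools, any two distinct sets
of at most $d$ defectives give different outcomes in more than $e$
tests.

\begin{defn}
  The graph $G$ is \emph{$(D,c)$-uniform} if all its degrees lie in
  $[D,cD]$. Since no degree exceeds $n$, we take $cD\le
  n$.\footnote{This convention is used only to simplify the walk
  lengths in Table~\ref{tab:par}. Some such convention is implicit
  in~\cite{CKMS}, since a needlessly large $c$ would make the length
  $O(n/(c^3dT))$ stated there less than one.}
\end{defn}

\begin{defn}
  The \emph{mixing time} $T\ge1$ of a $(D,c)$-uniform graph is the
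  least integer such that
  \[
    \bigl|\Pr[v_\tau=v]-\mu(v)\bigr|\le(2cn)^{-2}
  \]
  for all $\tau\ge T$, all $v\in V$ and all starting vertices.
\end{defn}

\begin{defn}
  An \emph{item} is a vertex or an edge. For $i\ge1$, step $i$ of a
  walk \emph{hits} the vertex $v_i$ and the edge $\{v_{i-1},v_i\}$. It
  hits a set of items if it hits one of its members.
\end{defn}

Thus each step hits exactly one vertex and one edge, and starting at a
vertex does not count as hitting it.

\section{Problem Setting and Main Results}\label{sec:results}

\textbf{Problem Statement.} We look for a disjunct matrix with few
rows that is \emph{consistent} with $G$. This means that each row is
the indicator vector of the vertices of a walk, or, in edge testing, of
the edges of a walk.

The four designs of~\cite{CKMS} follow. Each builds its $m$ rows from
$m$ independent random walks. Designs~1 and~3 are given $r\ge0$
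\emph{designated vertices} $s_1,\ldots,s_r$. Designs~3 and~4 are given
a \emph{sink} $u$. Prescribed starting vertices are understood to
differ from $u$, as the walk would otherwise take no step.

\design{1}{Start at a designated vertex or at a uniformly random
  vertex, and take $t_1$ steps. The row records the vertices of the
  walk.}
\design{2}{Start at any prescribed vertex, and take $t_2$ steps. The
  row records the edges of the walk.}
\design{3}{Start as in Design~1, and stop on reaching $u$. The row
  records the vertices of the walk.}
\design{4}{Start as in Design~2, and stop on reaching $u$. The row
  records the edges of the walk.}
\medskip

As in~\cite{CKMS}, disjunctness refers to the matrix left after
deleting the columns of the designated vertices in Designs~1 and~3,
and the column of the sink in Design~3.

Our statement has a free integer parameter $k$, which controls the
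length of the walks. Put
\[
  L:=128c^2k,\qquad \rho:=\frac{1}{512c^4k},
\]
\[
  t_1:=T+\Bigl\lceil\frac{n}{cL}\Bigr\rceil,\qquad
  t_2:=T+\Bigl\lceil\frac{nD}{2cL}\Bigr\rceil,
\]
\[
  \pi_1:=\frac{\rho}{2},\quad \pi_2:=\rho,\quad
  \pi_3:=\frac{\rho^2}{2},\quad \pi_4:=\frac{\rho^2}{cD},
\]
and let $n_1=n_3=n_4:=n$ and $n_2:=|E|$.

\begin{thm}\label{thm:main}
  Let $d\ge1$, $e\ge0$ and $k\ge2d+3$ be integers. Let $G$ be a
  $(D,c)$-uniform graph with mixing time $T$, and assume $D\ge
  D_0:=LT$. For $i=1,2,3,4$, if
  \begin{equation}\label{eq:m}
    m\ge\frac{14\,d\ln(n_i/d)+2e}{\pi_i},
  \end{equation}
  then the output of Design~$i$ is consistent with $G$, and is
  $(d,e)$-disjunct with probability at least $1-1/n$.
\end{thm}

\begin{table}
  \caption{Orders of the parameters, where $m_i$ is the number of tests
  for $e=0$, $\ell=\log(n/d)$ and $\ell'=\log(|E|/d)$. For $(*)$ see
  Remark~\ref{rem:log}.}\label{tab:par}
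  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{|c|c|c|c|}
    \hline
    & Stated in \cite{CKMS} & $k=(2d+3)T$ & $k=2d+3$\\ \hline\hline
    $D_0$ & $c^2dT^2$ & $c^2dT^2$ & $c^2dT$\\ \hline
    $t_1$ & $n/(c^3dT)$ & $n/(c^3dT)$ & $n/(c^3d)$\\ \hline
    $t_2$ & $nD/(c^3dT)$ & $nD/(c^3dT)$ & $nD/(c^3d)$\\ \hline
    $m_1$ & $c^4d^2T^2\ell$ & $c^4d^2T\ell$ & $c^4d^2\ell$\\ \hline
    $m_2$ & $c^4d^2T^2\ell$ $(*)$ & $c^4d^2T\ell'$ & $c^4d^2\ell'$\\ \hline
    $m_3$ & $c^8d^3T^4\ell$ & $c^8d^3T^2\ell$ & $c^8d^3\ell$\\ \hline
    $m_4$ & $c^9d^3DT^4\ell$ & $c^9d^3DT^2\ell$ & $c^9d^3D\ell$\\ \hline
  \end{tabular}
\end{table}

\begin{rem}
  The main theorem of~\cite{CKMS} follows by taking $k=(2d+3)T$, as
  Table~\ref{tab:par} shows. The degree threshold and the walk lengths
  have the original orders, and the numbers of tests have smaller
  powers of $T$. For the lengths, note that $T+1\le2D/L\le2n/(cL)$.
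  For the noisy statements, with noise parameter $\eta\in[0,1)$, take
  \[
    e=\bigl\lceil\eta\,d\ln(n/d)/(1-\eta)^2\bigr\rceil .
  \]
  Then \eqref{eq:m} asks for $O(m_i/(1-\eta)^2)$ tests, as
  in~\cite{CKMS}.
\end{rem}

\begin{rem}
  Taking $k=2d+3$ gives longer walks, a weaker condition on the degree,
  and numbers of tests that do not involve $T$. For instance, a
  $D$-regular graph whose nontrivial normalized eigenvalues are bounded
  away from $\pm1$ has $T=O(\log n)$. If $D$ is at least a large
  multiple of $d\log n$, then Design~1 needs $O(d^2\log(n/d))$ tests on
  such a graph, in place of the $O(d^2\log^3n)$ of~\cite{CKMS}.
\end{rem}

\begin{rem}\label{rem:log}
  The value of $m_2$ is printed in~\cite{CKMS} with the factor
  $\log(n/d)$, although Design~2 has $|E|$ items. We prove it with
  $\log(|E|/d)$, which is also how it is quoted in~\cite{SW}. Our bound
  implies the printed one whenever $\log n=O(T\log(n/d))$, and in
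  particular whenever $d\le n^{1-\Omega(1)}$. The printed bound cannot
  hold for all $d$. Indeed, a large complete graph has $c=1$ and
  $T\le3$. For $d=\lfloor\epsilon n\rfloor$ with $\epsilon$ small, the
  printed values are therefore $t_2=O(n)$ and $m_2=O(n^2)$. These are
  ruled out by the next proposition, which is proved in the appendix.
\end{rem}

\begin{prop}\label{prop:example}
  Fix $0<\epsilon<1\le C$. Run Design~2 on $K_n$ with $m\le Cn^2$ walks
  of length $t\le Cn$, all started at the same vertex. With probability
  at least $1/2-o(1)$, the output is not
  $\lfloor\epsilon n\rfloor$-disjunct.
\end{prop}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep the assumptions of the theorem. To treat both kinds of items at
once, let $N:=n$ for vertices and $N:=nD/2$ for edges. The lengths
$t_1$ and $t_2$ are then both given by $t:=T+\lceil N/(cL)\rceil$. The
following estimates come straight from the definitions, and are checked
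in the appendix.

\begin{prop}\label{prop:step}
  From any starting vertex, step $i$ hits a given item with probability
  at most $1/D$. If $i>T$, this probability lies between $1/(2cN)$ and
  $2c/N$.
\end{prop}

All four designs rest on the next lemma.

\begin{lem}\label{lem:count}
  Let $S$ be a set of at most $k$ vertices, or of at most $k$ edges,
  and let $x\in S$. From any starting vertex, the following event $\cG$
  has probability at least $\rho$: exactly one of the steps
  $1,\ldots,t$ hits $S$, and this step hits $x$ and is not step $1$.
\end{lem}

\begin{IEEEproof}
  Consider the steps $1,\ldots,t$. Let $X$ count the steps $i>T$ that
  hit $x$. Let $Y$ count the ordered pairs $(i,j)$ of distinct steps
  such that $i$ hits $x$ and $j$ hits $S$. If $\cG$ holds, then
  $X\le1$. If it fails, then every step counted by $X$ is the first
  entry of a pair counted by $Y$, so $X\le Y$. Hence
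  \[
    \Pr[\cG]\ge\bbE[X]-\bbE[Y].
  \]

  Proposition~\ref{prop:step} gives
  \[
    \bbE[X]\ge\frac{N}{cL}\cdot\frac{1}{2cN}=2\rho.
  \]
  Applied to the first $T+1$ steps and then to the rest, it also shows
  that from any starting vertex the expected number of hits on any one
  member of $S$ is at most
  \begin{equation}\label{eq:p}
    \frac{T+1}{D}+\frac{N}{cL}\cdot\frac{2c}{N}\le\frac4L=:p.
  \end{equation}
  After any step the walk continues as a fresh random walk. So for all
  $y,z\in S$, equal or not,
  \[
    \sum_{i<j}\Pr[i\text{ hits }y,\ j\text{ hits }z]
    \le\sum_i\Pr[i\text{ hits }y]\cdot p\le p^2.
  \]
  A pair counted by $Y$ has two possible orders in time, and there are
  at most $k$ choices for the item hit by $j$. Thus
  $\bbE[Y]\le2kp^2=\rho$, and $\Pr[\cG]\ge2\rho-\rho$.
\end{IEEEproof}

\begin{lem}\label{lem:row}
  Let $i\in\{1,2,3\}$, let $x$ be an undeleted column of Design~$i$,
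  and let $A$ be a set of at most $d$ other undeleted columns. With
  probability at least $\pi_i$, a given row contains $x$ and no member
  of $A$.

  In Design~4, let $x$ be an edge and $U$ a set of at most $2d$
  vertices. With probability at least $\pi_4$, a given row contains $x$
  and no other edge with both ends in $U$.
\end{lem}

\begin{IEEEproof}
  \emph{Designs 1 and 2.} Apply Lemma~\ref{lem:count} to
  $S=A\cup\{x\}$. In Design~1 we also ask that $v_0\notin S$. This is
  certain for a designated start, and has probability at least
  $1-k/n\ge1/2$ for a uniform one, since $n>D\ge128k$.

  For the other designs, imagine that the walk goes on forever. Given a
  set $S$ of at most $k$ vertices and $y\in S$, say that the walk
  \emph{makes a leg to $y$} if its next hit on $S$ is at $y$ and takes
  at least two steps. By Lemma~\ref{lem:count}, this has probability at
  least $\rho$ from any vertex. By the strong Markov property, these
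  bounds multiply over successive legs.

  \emph{Design 3.} Take $S=A\cup\{x,u\}$. With probability at least
  $\frac12\cdot\rho\cdot\rho$, the walk starts outside $S$, makes a leg
  to $x$, and then makes a leg to $u$. It stops there without having
  met $A$.

  \emph{Design 4.} Write $x=\{a,b\}$ with $a\ne u$, and take
  $S=U\cup\{a,b,u\}$, so that $|S|\le2d+3\le k$. With probability at
  least $\rho\cdot\frac1{cD}\cdot\rho$, the walk makes a leg to $a$,
  steps to $b$, and then, unless $b=u$, makes a leg to $u$. This ends
  with its first visit to $u$. Every edge of a leg has an end outside
  $S$, because a leg has at least two steps. So no edge of the row
  other than $x$ has both ends in $U$.
\end{IEEEproof}

It remains to take the usual union bound.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
  Every row comes from a walk, so the output is consistent with $G$. It
  is $(d,e)$-disjunct if each event described in Lemma~\ref{lem:row}
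  occurs in more than $e$ rows. For Design~4, this is seen by letting
  $U$ consist of the ends of the edges to be avoided.

  Put $\Lambda:=d\ln(n_i/d)$. As $n_i\ge3d$, we have
  $n_i\le\exp(\Lambda)$, and a set of size $n_i$ has at most
  $(3n_i/d)^d\le\exp(2\Lambda)$ subsets of size at most $d$. There are
  thus at most $\exp(3\Lambda)$ pairs $(x,A)$ in Designs 1--3. In
  Design~4 a pair $(x,U)$ can be specified by two vertices and two sets
  of at most $d$ vertices, so there are at most $\exp(6\Lambda)$ pairs.

  Fix a pair, and let $Z$ be the number of rows in which its event
  occurs. The rows are independent, so Markov's inequality,
  Lemma~\ref{lem:row} and~\eqref{eq:m} give
  \begin{align*}
    \Pr[Z\le e]&\le2^e\,\bbE[2^{-Z}]\le2^e(1-\pi_i/2)^m\\
    &\le\exp(e-m\pi_i/2)\le\exp(-7\Lambda).
  \end{align*}
  The probability that some pair fails is therefore at most
  $\exp(-\Lambda)\le1/n_i\le1/n$.
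\end{IEEEproof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:step}}

Each step chooses uniformly among at least $D$ moves, of which at most
one hits a given item $x$. This proves the first claim.

Since $nD\le2|E|\le cnD$, we have $1/(cn)\le\mu(v)\le c/n$, and so
$(2cn)^{-2}\le\mu(v)/2$ for every $v$. For $i>T$, the law of $v_{i-1}$
thus lies between $\mu/2$ and $2\mu$. The probability that step $i$
hits $x$ is therefore within a factor of $2$ of its value for a
stationary walk. That value is $\mu(x)$ for a vertex and $1/|E|$ for an
edge, and in both cases it lies between $1/(cN)$ and $c/N$.

\subsection{Proof of Proposition~\ref{prop:example}}

Let $n$ be large and $d:=\lfloor\epsilon n\rfloor$. Implied constants
may depend on $\epsilon$ and $C$. Fix an edge $x$ not incident with the
starting vertex, and let $R$ be the set of rows containing $x$. A step
hits $x$ with probability at most $2/(n-1)^2$, so $\bbE|R|\le3Ct$.
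Hence $|R|\le6Ct$ with probability at least $1/2$. On this event we
look for at most $d$ other edges that cover $R$, meaning that every row
of $R$ contains one of them. Such a cover violates disjunctness.

If $6Ct\le d$, take the first edge of each walk in $R$. Otherwise
$t=\Omega(n)$. Put $h:=\lceil13C^2/\epsilon\rceil$. We claim that, with
probability $1-o(1)$, among any $\lceil d/2\rceil$ rows there are $h$
that share an edge other than $x$. Granting this, cover $h$ new rows of
$R$ at a time until at most $d/2$ remain. This takes at most
$6C^2n/h\le d/2$ edges. The first edges of the remaining walks complete
the cover.

To prove the claim, fix $\lceil d/2\rceil$ rows and split them into $h$
nearly equal groups. The walks of each group contain at least $\beta
n^2$ disjoint pairs of consecutive steps, for a constant $\beta>0$. Let
$F_0:=E\setminus\{x\}$, and let $F_j$ consist of the edges of $F_{j-1}$
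that are hit by group $j$. Condition on the earlier groups, and suppose
that $|F_{j-1}|\ge\alpha n^2$ for a constant $\alpha>0$.

Reveal group $j$ two steps at a time. As long as it has hit less than
half of $F_{j-1}$, at least $\alpha n^2/2-n$ of the remaining edges of
$F_{j-1}$ avoid the current vertex. Each of them is hit by the second
step of the next pair with probability $2/(n-1)^2$. So that pair hits a
new edge of $F_{j-1}$ with conditional probability at least $\alpha/2$.
Comparison with a binomial variable and the Chernoff bound give
\[
  |F_j|\ge\min\{\alpha/2,\ \alpha\beta/4\}\,n^2,
\]
except with probability $\exp(-\Omega(n^2))$.

Since $h$ is a constant, it follows that $F_h$ is nonempty except with
probability $\exp(-\Omega(n^2))$. An edge of $F_h$ lies in a row of
each group. There are at most $m^{\lceil d/2\rceil}=\exp(O(n\log n))$
choices of the rows, so a union bound proves the claim.

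\end{document}
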